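\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\MS}{SS}

\begin{document}

\title[Thom--Milnor bounds over henselian fields]
{Thom--Milnor bounds on the number of isolated rational points
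of varieties over henselian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real variety defined by polynomials of degree at most $d$ in $n$ variables has at
most $(2d)^n$ isolated points, whatever the dimension of its complexification. We
prove a bound of the same form, $3(6d)^n$, over the fields of Laurent series
$\C((t))$ and $\R((t))$. We also give a version for Newton polytopes, and a bound on
the degrees of the components of the Zariski closure of the set of rational points.
The bounds in terms of $d$ are optimal up to a factor $C^n$. Over an arbitrary
henselian field of characteristic zero, such as $\Q_p$, we obtain a partial result:
the same bound holds for those rational points near which the degrees of all other
algebraic points have a common prime factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Unless stated otherwise, $K$ is a field of characteristic zero which is henselian for
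a non-trivial valuation $|\cdot|$, written multiplicatively. The rank and the residue
characteristic are arbitrary. The valuation extends uniquely to the algebraic closure
$\Kb$. For a variety $V$ over $K$ (possibly reducible and singular), the sets $V(K)$
and $V(\Kb)$ carry the valuation topology.

\subsection{Background}
Let $V\subset\A^n$ be defined by polynomials of degree at most $d$. B\'ezout's theorem
bounds the number of isolated points of $V(\Kb)$ by $d^n$. It says nothing about
points which are isolated in $V(K)$ but lie on components of $V$ of positive
dimension. In particular, it does not bound the number of solutions in $K^n$ of a
system which has finitely many solutions there.

\begin{example}\label{ex:node}
Let $a\in K$ be a non-square. The curve $X_2^2=X_1^2(a+X_1)$ is geometrically
irreducible and has infinitely many $K$-points. The origin is isolated among them,
because $a+x$ is a non-square for all small $x$.
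\end{example}

Over $\R$ such points are counted by the theorem of Ole{\u\i}nik and Petrovski{\u\i},
Thom and Milnor. The proof perturbs the variety and uses the fact that a function on a
compact manifold has a critical point. That fact is false over valued fields: on the
compact manifold $\Z_p$ the coordinate function has no critical point. We are concerned
with the problem of whether a bound of the form $(O(d))^n$ nevertheless holds over
henselian fields.

We solve this problem for $\C((t))$ and $\R((t))$, and for all henselian fields of
characteristic zero whose absolute Galois group is pro-$\lambda$ for a prime $\lambda$.
\emph{We do not solve it for $\Q_p$.} Over that field our bound covers only the
isolated points singled out in Definition~\ref{def:lambda}.

\subsection{Prior results}

\subsubsection{Real closed fields}
The model for our results is the following theorem.

\begin{theorem}[\cite{OP,Thom,Milnor}]
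If $V\subset\R^n$ is defined by polynomials of degree at most $d$, then the sum of its
Betti numbers, and hence the number of its isolated points, is at most $d(2d-1)^{n-1}$.
\end{theorem}

The degrees of the Zariski closures of real semi-algebraic sets were bounded by Roy and
Vorobjov \cite{RV}.

\subsubsection{Valued fields}
The $p$-adic root bounds of Rojas \cite{Rojas} concern roots which are isolated over
the algebraic closure. Basu and Patel \cite{BP} prove topological bounds over
algebraically closed valued fields. Neither setting includes the point of
Example~\ref{ex:node}.

A point which is isolated in $V(K)$ cannot lie on a smooth subvariety of $V$ of positive
dimension defined over $K$. So one can bound the number of such points by decomposing
$V$ into smooth pieces (see \cite{GV} for effective decompositions of this kind in the
real case). This takes up to $n$ rounds of forming Jacobians, and each round multiplies
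the degrees, so it does not lead to a bound of the form $(O(d))^n$. We know of no earlier
bound of that form over $\C((t))$ or $\R((t))$.

\subsubsection{Sources of the method}
The relation between rational points over $\C((t))$ and the trace of monodromy goes back
to A'Campo \cite{AC}, and was developed by Nicaise and Sebag \cite{NS} and Nicaise
\cite{Nicaise}. For divisibility of Euler characteristics as an obstruction to rational
points see \cite{ELW}. Local constancy of Galois representations in families is studied
by Kisin \cite{Kisin}. The use of polar curves to measure vanishing cycles is due to
L\^e \cite{Le} and Teissier, and we use it in the microlocal form of Kashiwara and
Schapira \cite{KS}. The closest relative of our count of polar points
(Proposition~\ref{prop:count}) is the work of Huh \cite{Huh} and of Siersma and
Tib\u{a}r \cite{ST}, who bound the polar degree of a complex projective hypersurface
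from below by local invariants of its singular points. The step which connects these
subjects is Proposition~\ref{prop:polar}.

The results are stated in \S\ref{sec:main}. We collect the tools in \S\ref{sec:prelim}
and give the proofs in \S\ref{sec:proofs}. Two applications are given in
\S\ref{sec:applications}, and two questions in \S\ref{sec:open}.

\section{Main Results}\label{sec:main}

\begin{notation}\label{not:main}
Let $Q_1,\ldots,Q_\ell\in K[X_1,\ldots,X_n]$ be non-zero polynomials, $\ell\geq1$, and let
$V\subset\A^n$ be their common zero set. We set $m=\min(\ell,n+1)$, and for $k\geq1$
\[
B(k,m)=\sum_{r=1}^{m}\binom{m}{r}\binom{k+r}{r}\leq 2^k3^m .
\]
The inequality follows from $\binom{k+r}{r}\leq2^{k+r}$.

We call an $n$-dimensional lattice polytope $\Delta\subset\R_{\geq0}^n$ \emph{down-closed}
if the space of polynomials with support in $\Delta$ is stable under partial derivatives.
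That space is then stable under translations as well. We write
$\nu(\Delta)=n!\vol(\Delta)$. For the simplex of monomials of total degree at most $d$ we
have $\nu(\Delta)=d^n$.
\end{notation}

\subsection{Isolated points over fields of Laurent series}

\begin{theorem}\label{thm:laurent}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $\Gal(\Kb/K)$ is a pro-$\lambda$ group for some prime $\lambda$.
\item[(b)] $K=k((t))$, where $k$ is algebraically closed of characteristic zero.
\item[(c)] $K=k((t))$, where $k$ is real closed.
\end{enumerate}
If the $Q_i$ have support in a down-closed polytope $\Delta$, then $V(K)$ has at most
$B(n,m)\,\nu(\Delta)$ isolated points. In particular, if $\deg Q_i\leq d$ for all $i$,
then $V(K)$ has at most $3(6d)^n$ isolated points.
\end{theorem}

\begin{remark}
A grid has $d^n$ points over every $K$. In case (b), a generic system of $n$ equations
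with support in $\Delta$ and coefficients in $k$ has $\nu(\Delta)$ solutions. In both
situations the theorem is therefore optimal up to the factor $3\cdot6^n$. If $\ell$ is
fixed, then $B(n,m)=O(n^\ell)$.
\end{remark}

\subsection{Arbitrary henselian fields}

\begin{definition}\label{def:lambda}
Let $\lambda$ be a prime. A point $p\in V(K)$ is \emph{$\lambda$-isolated} if it has a
neighborhood in $V(\Kb)$ in which every point $x\neq p$ has degree $[K(x):K]$ divisible
by $\lambda$.
\end{definition}

Such a point is isolated in $V(K)$. The origin in Example~\ref{ex:node} is $2$-isolated,
because $a$ remains a non-square in extensions of odd degree. Over $\R$ every isolated
point is $2$-isolated in the corresponding sense.

\begin{theorem}\label{thm:general}
Let $K$ be any henselian field of characteristic zero, and let the $Q_i$ have support in
a down-closed polytope $\Delta$. Then at most $B(n,m)\,\nu(\Delta)$ points of $V(K)$ are
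$\lambda$-isolated for some prime $\lambda$. The prime may depend on the point.
\end{theorem}

\subsection{Components of positive dimension}

\begin{definition}
A geometrically irreducible closed subvariety $Y\subset V$, defined over $K$, is
\emph{visible} if it has a smooth $K$-point in a neighborhood of which $V(K)=Y(K)$.
\end{definition}

The visible subvarieties of dimension $0$ are the isolated points of $V(K)$. Every
irreducible component of the Zariski closure of $V(K)$ is visible. Indeed, its $K$-points
are Zariski dense, so it is geometrically irreducible and has a smooth $K$-point lying on
no other component.

\begin{theorem}\label{thm:closure}
Let $K$ be as in Theorem~\ref{thm:laurent}, let $\deg Q_i\leq d$ for all $i$, and let
$0\leq j<n$. Then the sum of the degrees of the visible subvarieties of $V$ of dimension
$j$ is at most
\[
B(n-j,m)\,d^{\,n-j}.
\]
\end{theorem}

The product of $\A^j$ with a grid shows that the exponent $n-j$ cannot be lowered.

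\section{Preliminaries}\label{sec:prelim}

\subsection{Henselian preliminaries}
An \'etale morphism of $K$-varieties induces a local homeomorphism on $K$-points
\cite[\S3.1]{GGM}. Consequently $K$ is \emph{large}: if an irreducible $K$-variety has a
smooth $K$-point, then its $K$-points are Zariski dense. More precisely, the $K$-points in
any neighborhood of that point are Zariski dense. Real closed fields are large too.

\begin{lemma}\label{lem:constancy}
Let $U\subset\A^1_K$ be a Zariski open neighborhood of $0$, and let $\mathcal G$ be a
locally constant \'etale sheaf of finite-dimensional $\F_\lambda$-vector spaces on $U$. For
all $u\in K$ close enough to $0$, the geometric stalks $\mathcal G_u$ and $\mathcal G_0$ are
isomorphic as $\Gal(\Kb/K)$-modules.
\end{lemma}

\begin{proof}
Regard $\mathcal G_0$ as a sheaf on $\operatorname{Spec}K$ and pull it back to $U$. The
isomorphisms from this pull-back to $\mathcal G$ are represented by a finite \'etale
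$U$-scheme. It has a $K$-point over $0$, and hence over all nearby $u$.
\end{proof}

The next lemma allows us to localize in the valuation topology while working with
projective varieties.

\begin{lemma}\label{lem:rho}
Suppose that $K\neq\Kb$, and let $D$ be a neighborhood of $0$ in $K$. There is a morphism
$\rho:\PP^1\to\PP^1$ over $K$, \'etale at $0$, such that $\rho(\PP^1(K))\subset D$ and
$\rho^{-1}(0)=\{0,\infty\}$.
\end{lemma}

\begin{proof}
Let $g\in K[T]$ be monic and irreducible of degree $e\geq2$. Let $\alpha\neq\alpha'$ be two of
its roots, and put $\delta=|\alpha-\alpha'|$. The valuation of $\Kb$ is Galois invariant, so
every $y\in K$ is at the same distance from all the roots of $g$. Therefore
$|g(y)|=|y-\alpha|^e$ and $|y-\alpha|\geq\delta$. Since $|y|\leq\max(|\alpha|,|y-\alpha|)$, we get
\[
|y/g(y)|\leq\max\bigl(|\alpha|\delta^{-e},\delta^{1-e}\bigr)\qquad(y\in K).
\]
Take $\rho(y)=c\,y/g(y)$ with $c\in K^*$ small enough.
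\end{proof}

\subsection{Lefschetz numbers modulo a prime}
We use standard properties of \'etale cohomology \cite{Milne}: constructibility of direct
images, proper base change, and comparison with the classical topology over $\C$.

In this subsection $K$ is any large field of characteristic zero. For a prime $\lambda$,
an element $\sigma\in\Gal(\Kb/K)$ and a $K$-variety $X$, let
\[
L_\sigma(X)=\sum_i(-1)^i\Tr\bigl(\sigma\mid H^i_c(X_{\Kb},\F_\lambda)\bigr)\in\F_\lambda .
\]
If $Z\subset X$ is closed, then $L_\sigma(X)=L_\sigma(Z)+L_\sigma(X\setminus Z)$.

\begin{definition}
The pair $(\lambda,\sigma)$ is a \emph{Lefschetz pair} for $K$ if $L_\sigma(X)=0$ for every
smooth projective irreducible $K$-variety $X$ with $X(K)=\emptyset$.
\end{definition}

For $K=\C((t))$ the following lemma is a consequence of the results of \cite{Nicaise}.

\begin{lemma}\label{lem:finite}
Let $(\lambda,\sigma)$ be a Lefschetz pair, and let $X$ be a $K$-variety with finitely many
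$K$-points. Then $L_\sigma(X)=\card X(K)$ in $\F_\lambda$.
\end{lemma}

\begin{proof}
By additivity we may assume that $X(K)=\emptyset$. We use induction on $\dim X$. By
additivity again, we may assume that $X$ is smooth, affine and irreducible. Let
$\overline X$ be a smooth projective compactification of $X$. Since $K$ is large,
$\overline X(K)=\emptyset$. So $L_\sigma(\overline X)=0$ by definition, and
$L_\sigma(\overline X\setminus X)=0$ by induction.
\end{proof}

We need the trace formula in the following form.

\begin{theorem}[\cite{AC}, {\cite[Theorem 5.4]{NS}}]\label{thm:trace}
Let $k$ be algebraically closed of characteristic zero, and let $\sigma$ be a topological
generator of the absolute Galois group of $k((t))$. Let $\mathcal X$ be a regular, proper
and flat $k[[t]]$-scheme with generic fiber $X$, and let $E$ be the smooth locus of its
special fiber. Then
\[
\sum_i(-1)^i\Tr\bigl(\sigma\mid H^i(X_{\overline{k((t))}},\Q_\lambda)\bigr)=\chi(E),
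\]
where $\chi$ is the Euler characteristic with compact supports.
\end{theorem}

\begin{proposition}\label{prop:pairs}
Each field listed in Theorem~\ref{thm:laurent} has a Lefschetz pair.
\end{proposition}

\begin{proof}
Let $X$ be smooth, projective and irreducible, with $X(K)=\emptyset$.

(a) Take $\sigma=1$, so that $L_\sigma(X)$ is the class of $\chi(X_{\Kb})$ modulo $\lambda$.
This Euler characteristic is the degree of the top Chern class of $X$, which is
represented by a zero-cycle over $K$. The degree of every closed point of $X$ is a
positive power of $\lambda$. Hence $L_\sigma(X)=0$. This argument applies also to a real
closed field, with $\lambda=2$.

(b) and (c). Take $\lambda=2$. Let $\sigma$ be a topological generator of the inertia group,
which is the absolute Galois group of $\overline k((t))$. By resolution of singularities,
$X$ has a regular, proper and flat model over $k[[t]]$. This model stays regular over
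$\overline k[[t]]$, which is finite \'etale over $k[[t]]$. Let $E$ be the smooth locus of
the special fiber. By Hensel's lemma, $E(k)=\emptyset$.

In case (b) it follows that $E$ is empty. In case (c), part (a) and
Lemma~\ref{lem:finite}, applied over $k$, show that $\chi(E_{\overline k})$ is even. So in
both cases the alternating sum in Theorem~\ref{thm:trace} is even. That sum is the trace
of $\sigma$ on the perfect complex $R\Gamma(X_{\Kb},\Z_2)$, and its reduction modulo $2$ is
$L_\sigma(X)$.
\end{proof}

\subsection{Polar points and vanishing cycles}

\begin{definition}\label{def:polar}
Let $f$ be a non-constant polynomial in $n$ variables over an algebraically closed field of
characteristic zero. Let
\[
\Lambda_f^\circ=\{(x,c\,df(x)) : f(x)\neq0,\ df(x)\neq0,\ c\neq0\}\subset\A^n\times\A^n,
\]
and let $\Lambda_f$ be its Zariski closure. It is irreducible of dimension $n+1$. We call
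$p$ a \emph{polar point} of $f$ if $f(p)=0$ and $\{p\}\times\A^n\subset\Lambda_f$. By
convention, constant polynomials have no polar points.
\end{definition}

This notion is invariant under extension of the algebraically closed field. When only
finitely many polynomials and points are involved, we may therefore embed a finitely
generated field of definition in $\C$ and work there.

For a closed set $Z\subset\C^n$, let $F_Z$ be the constant sheaf $\F_\lambda$ on $Z$, extended
by zero. We write $\phi_h$ for the vanishing cycle functor along $h=0$, and $\MS$ for the
microsupport. We use two facts from \cite{KS}.
\begin{enumerate}
\item[(M1)] Let $Z=f^{-1}(0)$. Every point of $\MS(F_Z)$ is a limit of covectors of the form
$(x,c\,df(x))$ with $x\in\C^n$ and $c\in\C$. This is \cite[Corollary 6.4.4]{KS}, applied to the
inverse image under $f$ of the skyscraper sheaf at $0$. Thus $\MS(F_Z)\subset\Lambda_f$.
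\item[(M2)] Let $\mathcal F$ be $\C$-constructible, and let $h$ be holomorphic near $p$ with
$h(p)=0$. If $(p,dh(p))\notin\MS(\mathcal F)$, then $\phi_h(\mathcal F)_p=0$
\cite[\S8.6]{KS}.
\end{enumerate}

\begin{notation}
For a non-empty set $I$ of indices we write $Q_I=\prod_{i\in I}Q_i$.
\end{notation}

\begin{lemma}\label{lem:acyclic}
Let $V\subset\C^n$ be the zero set of non-zero polynomials $Q_1,\ldots,Q_\ell$. Suppose that
$p\in V$ is not a polar point of any $Q_I$. Then there is a proper algebraic subset
$\Theta\subset\C^n$ such that $\phi_h(F_V)_p=0$ for every holomorphic germ $h$ at $p$ with
$h(p)=0$ and $dh(p)\notin\Theta$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the union of the fibers over $p$ of the varieties $\Lambda_{Q_I}$. It is a
proper algebraic subset by hypothesis. Fix $h$ as in the statement. Call a set $Z$
\emph{good} if $\phi_h(F_Z)_p=0$, and let $Z_I$ be the zero set of $Q_I$.

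We show by induction on $r$ that every intersection $Z_{I_1}\cap\cdots\cap Z_{I_r}$ is good.
For $r=1$ this follows from (M1) and (M2). For $r>1$ put $Z'=\bigcap_{i<r}Z_{I_i}$ and
$Z''=Z_{I_r}$. By induction, the sets $Z'$, $Z''$ and
$Z'\cup Z''=\bigcap_{i<r}Z_{I_i\cup I_r}$ are good. The Mayer--Vietoris sequence
\[
0\to F_{Z'\cup Z''}\to F_{Z'}\oplus F_{Z''}\to F_{Z'\cap Z''}\to0
\]
shows that $Z'\cap Z''$ is good. In particular, $V$ is good.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Summary of the methods}
We show that an isolated point of $V(K)$ is a polar point of one of the products $Q_I$.
After passing to a cover with finitely many $K$-points, a general hyperplane section
through the point has exactly one $K$-point, and the nearby sections have none. The
Lefschetz numbers of these sections differ, so there must be vanishing cycles. We then
count the polar points over $\C$, by producing near each of them an isolated solution of a
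single square system.

\subsection{Isolated points are polar}

\begin{proposition}\label{prop:polar}
Suppose that the henselian field $K$ has a Lefschetz pair $(\lambda,\sigma)$. Then every
isolated point of $V(K)$ is a polar point of some $Q_I$.
\end{proposition}

\begin{proof}
We may assume that the point is the origin. Suppose that it is not a polar point of any
$Q_I$. Whenever we pass to $\C$ below, we use an embedding of a finitely generated subfield
of $K$ over which all the data are defined.

First let $K=\Kb$. Then no curve in $V$ passes through $0$, since the normalization of such
a curve would provide points of $V(K)$ accumulating at $0$. So $F_V$ is a skyscraper sheaf
near $0$. Its vanishing cycles are non-zero for every $h$, which contradicts
Lemma~\ref{lem:acyclic}. From now on we assume that $K\neq\Kb$.

\smallskip
\emph{Step 1: a projective variety with finitely many $K$-points.}
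Choose a neighborhood $D$ of $0$ in $K$ such that $V(K)\cap D^n=\{0\}$, and let $\rho$ be
given by Lemma~\ref{lem:rho}. Let $\overline V$ be the closure of $V$ in $(\PP^1)^n$, and put
\[
W=(\rho\times\cdots\times\rho)^{-1}(\overline V)\subset(\PP^1)^n\subset\PP^N,
\]
where the last inclusion is the Segre embedding. Every $K$-point of $W$ maps into
$V(K)\cap D^n$. Hence
\[
W(K)=\{0,\infty\}^n .
\]
Let $q=(0,\ldots,0)\in W$. Over $\C$, the map $\rho\times\cdots\times\rho$ is biholomorphic near
$q$ and identifies the germs $(W,q)$ and $(V,0)$.

\smallskip
\emph{Step 2: a pencil of hyperplane sections.}
Fix an algebraic Whitney stratification of $W(\C)$ in which every point of
$\{0,\infty\}^n$ is a stratum. Let $H_0$ be the homogeneous coordinate on $\PP^N$ which does
not vanish at $q$. Choose a linear form $H$, vanishing at $q$, with the following
properties.
\begin{enumerate}
\item[(i)] The hyperplane $H=0$ is transversal to all strata other than $\{q\}$. In
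particular, it misses the other points of $\{0,\infty\}^n$.
\item[(ii)] Under the identification in Step 1, the differential of $H/H_0$ at $q$ lies
outside the set $\Theta$ of Lemma~\ref{lem:acyclic}.
\end{enumerate}
A general $H$ satisfies (i) by Bertini's theorem, since $q$ is the only base point. It
satisfies (ii) because the differentials of the functions $H/H_0$ fill the cotangent space
of $(\PP^1)^n$ at $q$. Forms with rational coefficients are Zariski dense, so we may take $H$
defined over $\Q$. Put
\[
\mathcal W=\{(w,u)\in W\times\A^1 : H(w)=uH_0(w)\}.
\]
The projection $\pi:\mathcal W\to\A^1$ is proper and defined over $K$. We denote its fibers
by $W_u$. By (i), each point of $W(K)$ lies on at most one fiber, and only $q$ lies on $W_0$.
Therefore
\begin{equation}\label{eq:points}
W_0(K)=\{q\},\qquad W_u(K)=\emptyset\ \text{ for all but finitely many } u\in K.
\end{equation}

\smallskip
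\emph{Step 3: the cohomology of the fibers is locally constant.}
We claim that, over $\C$, the constant sheaf $\F_\lambda$ on $\mathcal W$ has no vanishing
cycles along $\pi=0$.

Near $(q,0)$ the space $\mathcal W$ is the graph of $H/H_0$ over $W$. So at this point the
claim follows from (ii) and Lemma~\ref{lem:acyclic}.

Now let $w\neq q$ be a point of $W_0$, lying in a stratum $\Sigma$. In an affine chart around
$w$, the function $H-uH_0$ has non-zero differential along $\Sigma$ at $(w,0)$, by (i). Hence
near $(w,0)$ the hypersurface $H=uH_0$ is smooth and transversal to the strata of
$W\times\A^1$. Moreover, $u$ is a submersion on the induced strata of $\mathcal W$. By Thom's
isotopy lemma \cite[Part I, \S1.5]{GM}, there are no vanishing cycles at $(w,0)$. This proves
the claim.

Vanishing cycles commute with proper direct images. So the sheaves $R^i\pi_*\F_\lambda$ on
$\C$ are locally constant near $0$. By the comparison theorem and base change, the
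constructible \'etale sheaves $R^i\pi_*\F_\lambda$ on $\A^1_K$ are locally constant on a
Zariski neighborhood of $0$.

\smallskip
\emph{Step 4: conclusion.}
By proper base change and Lemma~\ref{lem:constancy}, $L_\sigma(W_u)=L_\sigma(W_0)$ for all $u$
in a neighborhood of $0$ in $K$. Such a neighborhood is infinite. On the other hand,
\eqref{eq:points} and Lemma~\ref{lem:finite} give $L_\sigma(W_0)=1$, and $L_\sigma(W_u)=0$ for
all but finitely many $u$. This is a contradiction.
\end{proof}

\subsection{Counting polar points}

\begin{proposition}\label{prop:count}
Let $Q_1,\ldots,Q_r$ be polynomials in $n$ variables over an algebraically closed field of
characteristic zero, with support in a down-closed polytope $\Delta$. Then
$f=Q_1\cdots Q_r$ has at most $\binom{n+r}{r}\nu(\Delta)$ polar points.
\end{proposition}

\begin{proof}
Let $p_1,\ldots,p_M$ be distinct polar points, with $M\geq1$. We may work over $\C$. After a
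translation, which preserves the hypothesis on the supports, all the $p_i$ lie in
$(\C^*)^n$. Choose pairwise disjoint neighborhoods $U_i\subset(\C^*)^n$ of them.

The second projection $\Lambda_f\to\C^n$ is onto, and
$\dim(\Lambda_f\setminus\Lambda_f^\circ)\leq n$. Hence, for a general $\xi\in\C^n\setminus\{0\}$,
the fiber
\[
\Gamma=\{x:(x,\xi)\in\Lambda_f\}
\]
has pure dimension $1$, and its subset $\Gamma^\circ=\{x:(x,\xi)\in\Lambda_f^\circ\}$ has finite
complement in $\Gamma$. The curve $\Gamma$ contains all the $p_i$. The equation
\begin{equation}\label{eq:s}
\xi=s(x)\,\frac{df(x)}{f(x)}
\end{equation}
defines a regular function $s$ on $\Gamma^\circ$, which vanishes nowhere.

Let $x(\tau)$ parametrize a branch of $\Gamma$ with $x(0)=p_i$. For small $\tau\neq0$ we have
$x(\tau)\in\Gamma^\circ$. So $f(x(\tau))$ vanishes at $\tau=0$ to a finite order $a\geq1$.
Evaluating \eqref{eq:s} on the tangent vector $x'(\tau)$ gives
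\[
\langle\xi,x'(\tau)\rangle=s(x(\tau))\Bigl(\frac a\tau+O(1)\Bigr).
\]
The left side is bounded. Therefore $s(x(\tau))$ extends to a non-constant holomorphic
function vanishing at $\tau=0$. By the open mapping theorem, $s$ takes every sufficiently
small non-zero value on $\Gamma^\circ\cap U_i$.

Choose a small $\eps\neq0$ such that $s$ is not identically equal to $\eps$ on any component
of $\Gamma^\circ$. Then $s^{-1}(\eps)$ is finite and meets every $U_i$. The map
$x\mapsto(x,\eps/Q_1(x),\ldots,\eps/Q_r(x))$ is a bijection from $s^{-1}(\eps)$ onto the set of
solutions of the system
\begin{equation}\label{eq:system}
\sum_{i=1}^r Y_i\frac{\partial Q_i}{\partial X_j}=\xi_j\quad(1\leq j\leq n),
\qquad Y_iQ_i=\eps\quad(1\leq i\leq r).
\end{equation}
Thus \eqref{eq:system} has at least $M$ isolated solutions in $(\C^*)^{n+r}$.

Since $\Delta$ is down-closed, all $n+r$ equations have support in $\Delta\times\Sigma_r$,
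where $\Sigma_r\subset\R^r$ is the standard simplex. The theorem of Kouchnirenko and
Bernstein \cite{Bernstein} now gives
\[
M\leq(n+r)!\,\vol(\Delta\times\Sigma_r)=\binom{n+r}{r}\nu(\Delta). \qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{thm:laurent} and \ref{thm:general}}
The linear system spanned by $Q_1,\ldots,Q_\ell$ has no base points outside $V$. So $n+1$
general linear combinations of the $Q_i$, with rational coefficients, also define $V$. They
satisfy the same conditions on supports and degrees. In the remaining proofs we therefore
assume that $\ell=m$.

\begin{proof}[Proof of Theorem \ref{thm:laurent}]
Let $\Pi\subset\Kb^n$ be the set of points which are polar for at least one $Q_I$. There are
$\binom mr$ sets $I$ of cardinality $r$. Proposition~\ref{prop:count} thus gives
\begin{equation}\label{eq:Pi}
\card\Pi\leq B(n,m)\,\nu(\Delta).
\end{equation}
By Propositions~\ref{prop:pairs} and~\ref{prop:polar}, every isolated point of $V(K)$ belongs
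to $\Pi$. Finally, $B(n,m)\leq2^n3^{n+1}=3\cdot6^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $p$ be $\lambda$-isolated, and let $K_\lambda\subset\Kb$ be the fixed field of a Sylow
pro-$\lambda$ subgroup of $\Gal(\Kb/K)$. Every finite subextension of $K_\lambda/K$ has degree
prime to $\lambda$. Hence $p$ is isolated in $V(K_\lambda)$.

The field $K_\lambda$ is henselian, and it has a Lefschetz pair by
Proposition~\ref{prop:pairs}. By Proposition~\ref{prop:polar}, $p$ belongs to the set $\Pi$
defined above. This set does not depend on $\lambda$, so the theorem follows from
\eqref{eq:Pi}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:closure}}
A linear section of a visible subvariety may have fewer $K$-points than its degree. So the
theorem does not follow from Theorem~\ref{thm:laurent} by slicing. We use instead the fact
that being polar is an algebraic condition.

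\begin{proof}[Proof of Theorem \ref{thm:closure}]
Let $\mathcal M$ be the affine space of $n\times(n-j)$ matrices. Let $Y$ be a visible
subvariety of dimension $j$. Define $\Omega_Y\subset(Y\times\mathcal M)(\Kb)$ to be the set of
pairs $(y,T)$ such that $z=0$ is a polar point of $z\mapsto Q_I(y+Tz)$ for some $I$. The
fiberwise Zariski closure of a constructible family is constructible. Hence $\Omega_Y$ is
constructible.

There is a non-empty open set $U\subset Y(K)$ of smooth points near each of which
$V(K)=Y(K)$. Let $y\in U$, and let $T\in\mathcal M(K)$ have image complementary to the tangent
space of $Y$ at $y$. Then $0$ is an isolated point of
\[
\{z\in K^{n-j}: y+Tz\in V(K)\}.
\]
Apply Proposition~\ref{prop:polar} to those of the polynomials $Q_i(y+Tz)$ which are
non-zero. It shows that $(y,T)\in\Omega_Y$.

These pairs $(y,T)$ are Zariski dense in the geometrically irreducible variety
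$Y\times\mathcal M$. So the complement $\Omega_Y^c$ has dimension less than
$j+\dim\mathcal M$. It follows that the map
\[
\Omega_Y^c\times\A^{n-j}\to\A^n\times\mathcal M,\qquad (y,T,z)\mapsto(y-Tz,T),
\]
is not dominant. Consequently, for a general $(a,T)\in(\A^n\times\mathcal M)(\Kb)$, each of the
$\deg Y$ points $z$ with $a+Tz\in Y$ is a polar point of one of the polynomials
$z\mapsto Q_I(a+Tz)$.

Given finitely many distinct visible subvarieties of dimension $j$, a general $(a,T)$ has
this property for all of them. It also makes the corresponding sets of points $z$ pairwise
disjoint. The polynomials $Q_i(a+Tz)$ have degree at most $d$ in $n-j$ variables. By
Proposition~\ref{prop:count}, their products have at most $B(n-j,m)\,d^{n-j}$ polar points in
total.
\end{proof}

\section{A few applications}\label{sec:applications}

\subsection{Power series solutions of polynomial systems}

\begin{corollary}
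Let $k=\R$ or $k=\C$. Consider a system of polynomial equations with coefficients in
$k[[t]]$, of degree at most $d$ in $n$ unknowns. If it has finitely many solutions in
$k[[t]]^n$, then it has at most $3(6d)^n$.
\end{corollary}

\begin{proof}
The set $k[[t]]^n$ is open in $k((t))^n$. So all these solutions are isolated, and
Theorem~\ref{thm:laurent} applies.
\end{proof}

The system is allowed to have infinitely many solutions in Puiseux series, and its
dependence on $t$ is unrestricted.

\subsection{Unramified $p$-adic points}
Let $\Q_p^{\mathrm{ur}}$ be the maximal unramified extension of $\Q_p$.

\begin{corollary}
For all $n,d\geq1$ there is a number $p_0$ with the following property. Let $p>p_0$ be
prime, and let $K$ be $\Q_p^{\mathrm{ur}}$ or $\overline{\F}_p((t))$. Then every subset of $K^n$
defined by equations of degree at most $d$ has at most $3(6d)^n$ isolated points.
\end{corollary}

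\begin{proof}
It suffices to consider systems of $\binom{n+d}{n}$ equations. The assertion is then a
first-order sentence in the language of valued fields. Consider a non-principal
ultraproduct, over the primes $p$, of either family of fields. It is henselian, its
residue field is algebraically closed of characteristic zero, and its value group is
elementarily equivalent to $\Z$. By the theorem of Ax, Kochen and Ershov \cite{AK} it is
elementarily equivalent to $\C((t))$, where the sentence holds by
Theorem~\ref{thm:laurent}. Hence the sentence fails for at most finitely many $p$.
\end{proof}

\section{Open problems and future directions}\label{sec:open}
\begin{enumerate}
\item Does the bound $(O(d))^n$ hold for all isolated points over $\Q_p$? By
Proposition~\ref{prop:count}, it would suffice to prove Proposition~\ref{prop:polar} without
assuming a Lefschetz pair.
\item What is the least constant $C$ such that the number of isolated points over $\C((t))$
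is at most $((C+o(1))d)^n$ as $n\to\infty$, uniformly in $d$? We have shown that
$1\leq C\leq6$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AC} N.~A'Campo, \emph{La fonction z\^eta d'une monodromie},
Comment. Math. Helv. 50 (1975).

\bibitem{AK} J.~Ax and S.~Kochen, \emph{Diophantine problems over local fields I},
Amer. J. Math. 87 (1965).

\bibitem{BP} S.~Basu and D.~Patel, \emph{VC density of definable families over valued
fields}, J. Eur. Math. Soc. 23 (2021).

\bibitem{Bernstein} D.~N.~Bernstein, \emph{The number of roots of a system of equations},
Funct. Anal. Appl. 9 (1975).

\bibitem{ELW} H.~Esnault, M.~Levine and O.~Wittenberg, \emph{Index of varieties over
Henselian fields and Euler characteristics of coherent sheaves},
J. Algebraic Geom. 24 (2015).

\bibitem{GGM} O.~Gabber, P.~Gille and L.~Moret-Bailly, \emph{Fibr\'es principaux sur les
corps valu\'es hens\'eliens}, Algebr. Geom. 1 (2014).

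\bibitem{GV} A.~Gabrielov and N.~Vorobjov, \emph{Complexity of stratifications of
semi-Pfaffian sets}, Discrete Comput. Geom. 14 (1995).

\bibitem{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem{Huh} J.~Huh, \emph{Milnor numbers of projective hypersurfaces with isolated
singularities}, Duke Math. J. 163 (2014).

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem{Kisin} M.~Kisin, \emph{Local constancy in $p$-adic families of Galois
representations}, Math. Z. 230 (1999).

\bibitem{Le} L\^e D\~ung Tr\'ang, \emph{Calcul du nombre de cycles \'evanouissants d'une
hypersurface complexe}, Ann. Inst. Fourier 23 (1973).

\bibitem{Milne} J.~S.~Milne, \emph{\'Etale Cohomology}, Princeton University Press, 1980.

\bibitem{Milnor} J.~Milnor, \emph{On the Betti numbers of real varieties},
Proc. Amer. Math. Soc. 15 (1964).

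\bibitem{Nicaise} J.~Nicaise, \emph{A trace formula for varieties over a discretely valued
field}, J. Reine Angew. Math. 650 (2011).

\bibitem{NS} J.~Nicaise and J.~Sebag, \emph{Motivic Serre invariants, ramification, and the
analytic Milnor fiber}, Invent. Math. 168 (2007).

\bibitem{OP} I.~G.~Petrovski{\u\i} and O.~A.~Ole{\u\i}nik, \emph{On the topology of real
algebraic surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. 13 (1949).

\bibitem{Rojas} J.~M.~Rojas, \emph{Arithmetic multivariate Descartes' rule},
Amer. J. Math. 126 (2004).

\bibitem{RV} M.-F.~Roy and N.~Vorobjov, \emph{The complexification and degree of a
semi-algebraic set}, Math. Z. 239 (2002).

\bibitem{ST} D.~Siersma and M.~Tib\u{a}r, \emph{Polar degree and vanishing cycles},
J. Topol. 15 (2022).

\bibitem{Thom} R.~Thom, \emph{Sur l'homologie des vari\'et\'es alg\'ebriques r\'eelles},
in Differential and Combinatorial Topology, Princeton University Press, 1965.

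\end{thebibliography}

\end{document}
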